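\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\AX}{\mathcal A(\overline X)}
\newcommand{\OX}{\mathcal O(\overline X)}
\DeclareMathOperator{\rea}{Re}

\title{On products of two exponentials on bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Leiterer, each $\mathrm{SL}(2,\C)$-valued map which is continuous on a compact bordered Riemann surface and holomorphic in its interior is a product of two exponentials of trace-free matrices with the same regularity. We give a short proof which needs no $\overline\partial$-equation, no Cousin problem and no Gelfand theory.
\end{abstract}

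\maketitle

\section{Introduction}

Throughout, $\overline X$ is a connected compact bordered Riemann surface with interior $X$ and border $\partial X\neq\emptyset$. We write $\AX$ for the algebra of continuous functions $\overline X\to\C$ whose restriction to $X$ is holomorphic, and $\Vert\cdot\Vert$ for the maximum norm on $\overline X$. The purpose of this note is a simple proof of the following theorem.

\begin{thm}[Leiterer \cite{L}]\label{main}
Each $2\times2$ matrix $A$ over $\AX$ with $\det A=1$ can be written as $A=e^Ee^F$, where $E$ and $F$ are $2\times2$ matrices over $\AX$ with trace zero.
\end{thm}

The case of the closed unit disk $\overline\D$ is due to Kutzschebauch and Studer \cite{KS}, who raised the general question. Their result improved the bounds of four factors by Mortini and Rupp \cite{MR2} and of three factors by Doubtsov and Kutzschebauch \cite{DK}. One factor is not enough, already for constant $A$.

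As in \cite{KS} and \cite{L}, we first conjugate $A$ to a matrix whose upper left entry is an exponential. This is done by the following lemma, which carries the main difficulty.

\begin{lem}\label{exp}
Let $a,b,c,d\in\AX$ with $ad-bc=1$, where $c$ is not the zero function. Then $a+gc=e^h$ for some $g,h\in\AX$.
\end{lem}

For $\overline\D$, the lemma goes back to Jones, Marshall and Wolff \cite{JMW} and to Corach and Su\'arez \cite{CS}, and for plane domains bounded by finitely many Jordan curves, to Rupp \cite{R}. Leiterer \cite[Lemma 1.2]{L} proves it by constructing a special covering of $\{c=0\}$, choosing logarithms of $a$ on the sets of this covering, and solving a Cousin problem by means of a $\overline\partial$-equation with continuity up to the border. To reach Theorem \ref{main}, he then uses eigenvalue estimates and a criterion for the existence of a matrix logarithm.

A second proof, valid for $n\times n$ matrices, was found by Brudnyi \cite{B}. There Lemma \ref{exp} is deduced from three facts: the maximal ideal space of $\AX$ is $\overline X$; the first \v Cech cohomology group of $\{c=0\}$ vanishes; and a theorem of Arens--Royden type for commutative Banach algebras (see \cite{MR1} for such results).

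Our proof of Lemma \ref{exp} uses no local logarithms, so that nothing has to be glued. We replace $a$ by a nearby function $p$ which is holomorphic across $\partial X$. After a rotation, $p$ has no value in $]-\infty,0]$ on $\{c=0\}$. An explicit finite product then shows that each function on the segment from $1$ to $p$ is invertible modulo $c$, and the lemma follows because the segment is connected.

Two classical facts enter (Lemmas \ref{approx} and \ref{null}). We include their short proofs, so that, beyond basic function theory, only the existence of a Cauchy kernel is taken from the literature, as it is in \cite{L}. For $\overline X=\overline\D$ even this is not needed.

Two further ideas are borrowed. The combination of approximation with a connectedness argument was used for plane sets, within Banach algebra theory, by Corach and Su\'arez \cite{CS}. The splitting into two triangular factors with rescaled diagonals, by which we conclude, is the $2\times2$ case of a step in \cite{B}; we normalize it to determinant one and write down the two logarithms.

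\section{A criterion for invertibility modulo a function}\label{crit}

We regard $\overline X$ as a subset of an open Riemann surface $\widetilde X$ contained in its double. By $\OX\subseteq\AX$ we denote the algebra of functions which extend holomorphically to some neighborhood of $\overline X$ in $\widetilde X$. The boundary curves have pairwise disjoint neighborhoods, each of which is mapped by a holomorphic coordinate $z$ onto an annulus $\{r_0<|z|<1/r_0\}$, in such a way that $\overline X$ corresponds to $|z|\le1$.\footnote{Map a collar of the curve conformally onto a round annulus, and extend by reflection.}

The following is the easy, smoothly bounded case of the Mergelyan--Bishop theorem (see \cite{FFW}).

\begin{lem}\label{approx}
$\OX$ is dense in $\AX$.
\end{lem}

\begin{proof}
On $\overline\D$, one approximates $f(z)$ by $f(\rho z)$, $\rho\uparrow1$. In general we do the same in the annuli. Let $\omega(\zeta,\eta)$ be a Cauchy kernel on $\widetilde X$ \cite[Section 2]{FFW}, i.e., a $1$-form in $\zeta$ which is holomorphic in $(\zeta,\eta)$ for $\zeta\ne\eta$ and, in local coordinates, differs from $d\zeta/(\zeta-\eta)$ by a holomorphic form. Let $\Gamma_r$ be the union of the circles $|z|=r$, and put
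\[
C_r\varphi(\eta)=\frac1{2\pi i}\int_{\zeta\in\Gamma_r}\varphi(\zeta)\,\omega(\zeta,\eta),\qquad \eta\in\widetilde X\setminus\Gamma_r .
\]
Fix $f\in\AX$ and $r\in\,]r_0,1[$. If $\rho<1$ is close to $1$, then $f_\rho(z):=f(\rho z)$ is holomorphic near $\{r\le|z|\le s\}$ for some $s=s(\rho)>1$, and $p_\rho:=C_sf_\rho$ belongs to $\OX$. On $\partial X$ we have $f_\rho=p_\rho-C_rf_\rho$, by Cauchy's formula for the annuli, and $C_rf=0$, by Cauchy's theorem for the compact part of $X$ bounded by $\Gamma_r$. Hence
\[
p_\rho-f=(f_\rho-f)+C_r(f_\rho-f)\quad\text{on }\partial X .
\]
For $\rho\uparrow1$, the right hand side tends to zero uniformly on $\partial X$. By the maximum principle, $\Vert p_\rho-f\Vert\to0$.
\end{proof}

Now fix $c\in\AX$ and set $Z=\{c=0\}$. For $f,f_1\in\AX$, the notation $f\equiv f_1$ means that $f-f_1\in c\,\AX$. We call $f$ {\bf invertible modulo} $c$ if $ff^*\equiv1$ for some $f^*\in\AX$. In this case, each $f_1\in\AX$ with $\Vert(f_1-f)f^*\Vert<1$ satisfies
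\begin{equation}\label{near}
f_1\equiv f\cdot\big(1+(f_1-f)f^*\big)=fe^k,
\end{equation}
where $k\in\AX$ is the principal logarithm of $1+(f_1-f)f^*$. In particular, $f_1$ is again invertible modulo $c$.

The next lemma is a special case of the known Nullstellensatz for $\AX$. We prove it directly.\footnote{For the disk algebra, proofs of the Nullstellensatz without Gelfand theory have long been known; see, e.g., \cite{vR}.}

\begin{lem}\label{inv}
If $p\in\OX$ has no zeros on $Z$, then $p$ is invertible modulo $c$.
\end{lem}

\begin{proof}
If $Z=\emptyset$, then $1/c\in\AX$ and all congruences hold. Otherwise $p$ is not the zero function. Being holomorphic across $\partial X$, it has only finitely many zeros $\xi_1,\ldots,\xi_n$ in $\overline X$, which we list with multiplicity. Since $c(\xi_j)\neq0$ for all $j$, the formula
\[
Q(f)=\prod_{j=1}^n\Big(1-\frac{f}{f(\xi_j)}\Big)
\]
defines a continuous map from a neighborhood of $c$ in $\AX$ to $\AX$. Clearly $Q(c)\equiv1$. By Lemma \ref{approx}, this neighborhood contains some $q\in\OX$ with $\Vert Q(q)-Q(c)\Vert<1$. By \eqref{near}, applied with $f=Q(c)$ and $f^*=1$, the function $Q(q)$ is invertible modulo $c$. As the $j$-th factor of $Q(q)$ vanishes at $\xi_j$, we have $Q(q)/p\in\OX$. So $p$ divides $Q(q)$ and is therefore invertible modulo $c$ as well.
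\end{proof}

\section{Proof of Lemma \ref{exp} and Theorem \ref{main}}

We keep the notation of Section \ref{crit}. The second classical fact is the boundary uniqueness theorem.

\begin{lem}\label{null}
If $c$ is not the zero function, then $Z\cap X$ is countable and $Z\cap\partial X$ has length zero.
\end{lem}

\begin{proof}
The set $Z\cap X$ is discrete, hence countable. In each of the annuli, $m(r)=\int_0^{2\pi}\log|c(re^{i\theta})|\,d\theta$ is a finite convex function of $\log r$ for $r_0<r<1$, and therefore stays bounded from below as $r\uparrow1$. Since $\log|c|$ is bounded from above, Fatou's lemma gives $m(1)>-\infty$. So $c(e^{i\theta})\ne0$ for almost all $\theta$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{exp}.}
We have $ad\equiv1$. By Lemma \ref{approx} and \eqref{near}, there are $p\in\OX$ and $k\in\AX$ with
\begin{equation}\label{pa}
p\equiv ae^k .
\end{equation}
In particular, $p$ has no zeros on $Z$, and $p/|p|$ is smooth in an $\widetilde X$-neighborhood of $Z$. By Lemma \ref{null}, it maps $Z$ onto a set of length zero, which cannot be the whole unit circle. Multiplying $p$ by a constant $e^{i\theta}$ and adding $i\theta$ to $k$, we may therefore assume that
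\[
p(Z)\,\cap\;]-\infty,0]=\emptyset .
\]
Then none of the functions
\[
p_t=1-t+tp\in\OX,\qquad 0\le t\le1,
\]
has a zero on $Z$. By Lemma \ref{inv}, all of them are invertible modulo $c$.

Let $T$ be the set of all $t\in[0,1]$ such that $p_t\equiv e^l$ for some $l\in\AX$. For each $t\in[0,1]$ and all $s$ sufficiently close to $t$, \eqref{near} shows that $p_s$ is congruent to $p_t$ times an exponential. Hence both $T$ and its complement are open in $[0,1]$. Since $p_0=1$, it follows that $T=[0,1]$. So $p\equiv e^l$ for some $l\in\AX$, and \eqref{pa} gives $a\equiv e^{l-k}$, which is the claim. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $A=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$. Conjugation by an invertible matrix over $\AX$ preserves traces and commutes with the exponential map. So we may replace $A$ by any conjugate, and we use this to achieve that
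\begin{equation}\label{a}
a=e^h\quad\text{with }h\in\AX .
\end{equation}
If all values of $A$ are scalar matrices, then $a$ is one of the constants $\pm1$, and \eqref{a} holds already. Otherwise, for some $\zeta\in\overline X$, there is a basis of $\C^2$ whose first vector is not an eigenvector of $A(\zeta)$. After a constant conjugation we thus have $c(\zeta)\ne0$. Then Lemma \ref{exp} applies, and conjugation by $\big(\begin{smallmatrix}1&g\\0&1\end{smallmatrix}\big)$ turns the upper left entry into $a+gc=e^h$.

Now assume \eqref{a}. Take a constant $\delta>\Vert h\Vert$ and put $u=h-\delta$. Then $\rea u<0$, so that $\sinh u$ has no zeros on $\overline X$. Hence
\[
E=\begin{pmatrix}u&0\\[4pt] \dfrac{u}{\sinh u}\,e^{-\delta}c&-u\end{pmatrix}
\quad\text{and}\quad
F=\begin{pmatrix}\delta&\dfrac{\delta}{\sinh\delta}\,e^{-u}b\\[8pt] 0&-\delta\end{pmatrix}
\]
are matrices over $\AX$ with trace zero. From $E^2=u^2I$ we get $e^E=(\cosh u)I+\frac{\sinh u}{u}E$, and likewise for $F$ with $\delta$ in place of $u$. Since $e^hd-bc=1$, this yields
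\[
e^Ee^F=\begin{pmatrix}e^u&0\\ e^{-\delta}c&e^{-u}\end{pmatrix}
\begin{pmatrix}e^\delta&e^{-u}b\\ 0&e^{-\delta}\end{pmatrix}
=\begin{pmatrix}e^h&b\\ c&e^{-h}(1+bc)\end{pmatrix}=A,
\]
and the theorem is proved. \qed

\end{document}
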